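# Periods are elementary: a short proof by compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshinaga proved that every real Kontsevich–Zagier period is an elementary real number. His proof, and the later one of Tent and Ziegler, rest on resolution of singularities. We give a short proof that uses only Tarski's quantifier elimination and calculus. We slide the region under the graph of the integrand against the coordinate hyperplanes, and then count lattice points. The proof also gives the stronger conclusion that periods are lower elementary.

## 1. Statement and background

### Definitions

A subset of $\mathbb R^d$ is *semialgebraic* if it is a finite Boolean combination of sets $\{G>0\}$ with $G\in\mathbb Z[x_1,\dots,x_d]$. Thus all our semialgebraic sets are defined over $\mathbb Q$. A function is semialgebraic if its graph is. A *real period* [KZ] is the value of an absolutely convergent integral of a rational function with rational coefficients over a semialgebraic set.

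Let $\mathbb N=\{0,1,2,\dots\}$. The *lower elementary* functions $\mathbb N^k\to\mathbb N$ form the smallest class that contains the constants, the projections, the successor and $x\dot-y=\max(x-y,0)$, and is closed under composition and bounded summation. The class contains all polynomials with coefficients in $\mathbb N$, because
$$xy=\Big(\sum_{i\le y}x\Big)\dot-x,\qquad x+y=(x+1)(y+1)\dot-(xy+1).$$
Allowing bounded products as well gives the larger class of *elementary* functions.

A real number $\alpha$ is *(lower) elementary* if there are (lower) elementary functions $a,b,c$ with
$$\left|\frac{a(n)}{b(n)+1}-|\alpha|\right|<\frac1k\qquad\text{for all }k\ge1\text{ and }n\ge c(k).$$
This is the definition in [Y], extended to negative numbers.

**Theorem.** *Let $D\subset\mathbb R^\ell$ and $f:D\to\mathbb R$ be semialgebraic, with $\int_D|f|<\infty$. Then $\int_Df$ is lower elementary. In particular, every real period is an elementary real number.*

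Neither $D$ nor $f$ is assumed to be bounded. For a rational integrand, we first delete from $D$ the null set where the denominator vanishes.

### Previous work

Yoshinaga [Y] proved that periods are elementary. He first reduces to volumes of *bounded* semialgebraic sets [Y, Lemma 24]. That step uses a description of periods due to Belkale and Brosnan, Hironaka's rectilinearization theorem, and triangulation. He then forms Riemann sums, and bounds their error using the uniformization theorem and Minkowski content.

The simplest proof I know of is that of Tent and Ziegler [TZ], who also observed that periods are lower elementary. They develop a theory of lower elementary real functions, prove an integration theorem for it, and apply this to the cells of a cell decomposition. This handles bounded sets. For general periods they quote Yoshinaga's Lemma 24.

Other proofs of the reduction to bounded sets are due to Viu-Sos [V] and to Huber and Müller-Stach [HM, §12.2]. Both use resolution of singularities. Lairez, Mezzarobba and Safey El Din [LMS] use Picard–Fuchs equations to compute the volume of a fixed compact basic semialgebraic set in time quasi-linear in the number of digits. Their link to general periods is again the reduction of [V].

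### What is new

The statement of the theorem is due to [Y] and [TZ]. The contribution here is the proof. To my knowledge it is the first that avoids resolution of singularities, and it needs no reduction to bounded sets. Beyond basic calculus and measure theory, it quotes one result, which both earlier proofs also use.

> **Tarski's theorem** [T]. A subset of $\mathbb R^d$ defined by a first-order formula is semialgebraic. Here a formula is built from polynomial equations and inequalities with rational coefficients, Boolean connectives, and quantifiers over $\mathbb R$.

The difficulty in the theorem is that an improper integral is only assumed to converge, whereas we need a rate of convergence. We deal with this by changing the shape of the region.

Call $B\subset(0,\infty)^d$ a *down-set* if $x\in B$ implies $\prod_i(0,x_i]\subset B$. Every semialgebraic set can be compressed to a semialgebraic down-set of the same volume. The tails of a down-set are controlled by the boxes it contains. Unlike the volume of a tail, the volume of a box is a semialgebraic quantity, so if it tends to zero it does so at a power rate. Moreover, Riemann sums for a down-set need no analysis of its boundary.

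Several ingredients are classical. Compression is the one-sided form of Steiner symmetrization and is standard in combinatorics [BL]. See [BC] for another regularizing effect of $d$ successive symmetrizations. Lemma 2 is the one-variable Łojasiewicz inequality, which we reprove. Writing periods as volumes goes back to [KZ]. The observation that membership of a rational point in a semialgebraic set can be decided elementarily is from [Y].

## 2. The proof

### Step 1. Compression

**Lemma 1.** *For every semialgebraic $A\subset\mathbb R^d$ there is a semialgebraic down-set $B\subset(0,\infty)^d$ with $\operatorname{vol}B=\operatorname{vol}A$.*

*Proof.* Fix a coordinate $i$. For $x\in\mathbb R^d$ consider the fibre
$$A_x=\{t\in\mathbb R:(x_1,\dots,x_{i-1},t,x_{i+1},\dots,x_d)\in A\},$$
and let $|A_x|\in[0,\infty]$ be its length. Put
$$S_iA=\{x\in\mathbb R^d:0<x_i<|A_x|\}.$$

Let $m$ be the sum of the degrees of the nonzero polynomials describing $A$. On any line, those that do not vanish identically have at most $m$ roots in total. So, up to finitely many points, $A_x$ is a union of at most $m+1$ disjoint open intervals contained in $A_x$. Hence $x_i<|A_x|$ holds if and only if
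$$\exists\,a_0\le b_0\le\dots\le a_m\le b_m:\qquad \bigcup_j(a_j,b_j)\subset A_x\quad\text{and}\quad x_i<\sum_j(b_j-a_j).$$
This is a first-order condition, so $S_iA$ is semialgebraic by Tarski's theorem. By Fubini's theorem, $\operatorname{vol}S_iA=\operatorname{vol}A$.

Call a set *$j$-monotone* if it lies in $\{x_j>0\}$ and is closed under decreasing $x_j$ to any positive value. Clearly $S_iA$ is $i$-monotone. Suppose $A$ is $j$-monotone, with $j\ne i$. Then $A_x$ is empty for $x_j\le0$, and it can only grow as $x_j$ decreases through positive values. So $S_iA$ is still $j$-monotone.

Therefore $B=S_d\cdots S_1A$ is $j$-monotone for every $j$, which means that it is a down-set. ∎

### Step 2. The tails of a down-set

**Lemma 2.** *Let $\varphi:[1,\infty)\to[0,\infty)$ be bounded and semialgebraic, with $\varphi(r)\to0$ as $r\to\infty$. Then there are $C,\delta>0$ such that $\varphi(r)\le Cr^{-\delta}$ for all $r\ge1$.*

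*Proof.* Let $F(r,y)$ be the product of the nonzero polynomials describing the graph of $\varphi$. A point of the graph with $F\ne0$ would be an interior point of the graph, which is impossible. So $F(r,\varphi(r))=0$ for all $r\ge1$.

Write $F=r^mp(y)+(\text{terms of lower degree in }r)$, with $p\ne0$. Since $\varphi$ is bounded, dividing by $r^m$ gives $p(\varphi(r))=O(1/r)$. With $k=1+\deg p$ we have $y^k\le|p(y)|$ for all small $y\ge0$. Hence $\varphi(r)^k=O(1/r)$ for large $r$, and boundedness covers the remaining $r$. ∎

For $x\in(0,\infty)^d$ and a down-set $B$, put
$$\rho(x)=\max\{x_1,\dots,x_d,\;1/x_1,\dots,1/x_d\}\ge1,\qquad T(r)=\operatorname{vol}\{x\in B:\rho(x)\ge r\}.$$

**Lemma 3.** *If $B$ is a semialgebraic down-set of finite volume, then $T(r)=O(r^{-\varepsilon})$ on $[1,\infty)$ for some $\varepsilon>0$.*

*Proof.* Since the volume is finite, $T$ is bounded and $T(r)\to0$. For $r\ge1$ let
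$$\varphi(r)=\sup\{x_1\cdots x_d:\ x\in B,\ \rho(x)\ge r\},\qquad\text{where }\sup\emptyset=0.$$
If $x\in B$ and $\rho(x)\ge r$, then the box $\prod_i[x_i/2,x_i]$ lies in $B$, and $\rho\ge r/2$ on this box. Comparing volumes gives
$$\varphi(r)\le2^d\,T(r/2).$$
So $\varphi$ is bounded and tends to $0$. Being a supremum is a first-order condition, so $\varphi$ is semialgebraic by Tarski's theorem. Lemma 2, evaluated at $r=\rho(x)$, yields
$$x_1\cdots x_d\le C\rho(x)^{-\delta}\qquad\text{for all }x\in B.\tag{1}$$

Now substitute $x_i=e^{u_i}$. Then $dx=x_1\cdots x_d\,du$ and $\rho(x)=e^{\|u\|}$, where $\|u\|=\max_i|u_i|$. By (1),
$$T(r)\le C\int_{\|u\|\ge\log r}e^{-\delta\|u\|}\,du\le C\,r^{-\delta/2}\int_{\mathbb R^d}e^{-\delta\|u\|/2}\,du .$$
The last integral is finite. ∎

### Step 3. Counting lattice points

**Lemma 4.** *Let $B$ be a semialgebraic down-set of finite volume. For $n\ge1$ put $N(n)=\#\{z\in\mathbb N^d:z/n\in B\}$. Then*
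$$\operatorname{vol}B-T(n)\le\frac{N(n)}{n^d}\le\operatorname{vol}B,$$
*and the function $n\mapsto N(n+1)$ is lower elementary.*

*Proof.* Every counted point $z$ has positive entries. The cubes $z/n-[0,1/n)^d$ attached to these points are disjoint and lie in $B$. This gives the upper bound.

If $x\in B$ and $\rho(x)<n$, then $z=(\lfloor nx_1\rfloor,\dots,\lfloor nx_d\rfloor)$ has positive entries, so $z/n\in B$. Thus the cubes $z/n+[0,1/n)^d$ attached to the counted points cover $\{x\in B:\rho(x)<n\}$. This gives the lower bound.

For each nonzero polynomial $G$ describing $B$, write
$$n^{\deg G}G(z/n)=U(z,n)-V(z,n),$$
where $U$ and $V$ are polynomials with coefficients in $\mathbb N$. For $n\ge1$, the condition $G(z/n)>0$ has indicator $1\dot-(1\dot-(U\dot-V))$. Conjunction multiplies indicators, and negation subtracts an indicator from $1$. So there is a lower elementary function $\chi(z,n)$ which, for $n\ge1$, is the indicator of $z/n\in B$.

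Fix an integer $K\ge\operatorname{vol}B$. If $z/n\in B$, then $\prod_i(0,z_i/n]\subset B$, so $z_1\cdots z_d\le Kn^d$. In particular each $z_i\le Kn^d$. Therefore
$$N(n)=\sum_{z_1\le Kn^d}\cdots\sum_{z_d\le Kn^d}\chi(z,n)\qquad(n\ge1),$$
and the right side is lower elementary. ∎

### Proof of the Theorem

Let $\alpha=\int_Df$ and $d=\ell+1$. The sets
$$A_\pm=\{(x,t)\in D\times\mathbb R:0<t<\pm f(x)\}\subset\mathbb R^d$$
are semialgebraic and have finite volume, and $\alpha=\operatorname{vol}A_+-\operatorname{vol}A_-$.

By Lemma 1, replace them with semialgebraic down-sets $B_\pm$ of the same volumes. Let $N_\pm$ be their counting functions. By Lemmas 3 and 4 there is an integer $M\ge1$ such that
$$\left|\alpha-\frac{N_+(n)-N_-(n)}{n^d}\right|\le Mn^{-1/M}\qquad\text{for all }n\ge1.$$
Put
$$a(n)=|N_+(n+1)-N_-(n+1)|,\qquad b(n)=(n+1)^d\dot-1,\qquad c(k)=(Mk)^M.$$
These functions are lower elementary, by Lemma 4 and the identity $|u-v|=(u\dot-v)+(v\dot-u)$. For $k\ge1$ and $n\ge c(k)$,
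$$\left|\frac{a(n)}{b(n)+1}-|\alpha|\right|\le M(n+1)^{-1/M}<\frac1k .$$
This proves the Theorem. ∎

The integers $K$ and $M$ depend on the integral. The definition of an elementary real number requires only that they exist.

## 3. A by-product

The proof did not use the reduction to bounded sets, for which earlier authors needed resolution of singularities. In fact that reduction follows from (1).

**Corollary.** *Every semialgebraic $A\subset\mathbb R^d$ of finite volume has the same volume as a bounded semialgebraic subset of $\mathbb R^{d+1}$. Hence every real period is the difference of the volumes of two bounded semialgebraic sets.*

*Proof.* Take $B$ from Lemma 1, take $C$ and $\delta$ from (1), and choose an integer $q\ge d/\delta$. Define a diffeomorphism $\Phi:(0,1)^d\to(0,\infty)^d$, $t\mapsto x$, by
$$x_i=y_i^{\,q},\qquad y_i=\frac{t_i}{1-t_i}.$$
Its Jacobian $J$ is a positive rational function with rational coefficients. On $\Phi^{-1}(B)$,
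$$J(t)=\prod_{i=1}^d q\,x_i\,(2+y_i+1/y_i)\le(4q)^d\,x_1\cdots x_d\,\rho(x)^{d/q}\le(4q)^dC.$$
So $\{(t,s):t\in\Phi^{-1}(B),\ 0<s<J(t)\}$ is bounded and semialgebraic. By change of variables, its volume is $\operatorname{vol}B=\operatorname{vol}A$. The second assertion follows by applying this to $A_\pm$. ∎

## References

- [BC] A. Burchard and G. R. Chambers, *Perimeter under multiple Steiner symmetrizations*, arXiv:1209.4521.
- [BL] B. Bollobás and I. Leader, *Compressions and isoperimetric inequalities*, J. Combin. Theory Ser. A 56 (1991), 47–62.
- [HM] A. Huber and S. Müller-Stach, *Periods and Nori Motives*, Springer, 2017.
- [KZ] M. Kontsevich and D. Zagier, *Periods*, in: Mathematics Unlimited—2001 and Beyond, Springer, 2001, 771–808.
- [LMS] P. Lairez, M. Mezzarobba and M. Safey El Din, *Computing the volume of compact semi-algebraic sets*, Proc. ISSAC 2019; arXiv:1904.11705.
- [T] A. Tarski, *A Decision Method for Elementary Algebra and Geometry*, 2nd ed., University of California Press, 1951.
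- [TZ] K. Tent and M. Ziegler, *Computable functions of reals*, Münster J. Math. 3 (2010); arXiv:0903.1384.
- [V] J. Viu-Sos, *A semi-canonical reduction for periods of Kontsevich–Zagier*, Int. J. Number Theory 17 (2021); arXiv:1509.01097.
- [Y] M. Yoshinaga, *Periods and elementary real numbers*, arXiv:0805.0349 (2008).
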